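# Fractional Black Hole Thermodynamics with the DeWitt Boundary Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass spectrum of a Schwarzschild black hole in fractional quantum mechanics has been estimated by applying the Bohr–Sommerfeld rule on the whole line. For a Lévy parameter $\alpha<2$, the orbits used in that estimate pass through negative throat radii. We impose the DeWitt boundary condition on the nonlocal Wheeler–DeWitt equation and prove a quantization rule for its $n$th level. The error in the quantum number is $O(n^{-1/2})$, uniformly for $1<\alpha\le2$. At fixed $\alpha<2$, the large masses exceed the earlier values by the factor $2^{\alpha/4}$. With the same radiation model, the temperature rises by $\sqrt2$ and the Barrow term of the entropy falls by $\sqrt2$. The first correction to that term is proportional to the ordinary horizon area. The rule also describes the whole transition to the standard case $\alpha=2$.

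## 1 Introduction

Bekenstein proposed that the horizon area of a black hole (BH) has an evenly spaced spectrum [1]. Hawking radiation [2] can then be read as a cascade through the levels [3]. Canonical gravity supplies a model for this picture. Starting from Kuchař's reduction [4], Louko and Mäkelä [5] described a Schwarzschild BH by the radius $x\ge0$ of its wormhole throat and found $M_n^2\simeq2n$ in Planck units.

Fractional quantum mechanics replaces $p^2$ by the Riesz derivative $|p|^\alpha$, where $1<\alpha\le2$ [6]. Jalalzadeh, Rodrigues da Silva and Moniz [7] applied it to the throat model. Their fractional Wheeler–DeWitt (WDW) equation is

$$
\big(|p|^\alpha+|z|^\alpha\big)\psi=M^2\psi,\qquad z=x-M,\quad p=-i\frac{d}{dz}. \tag{1}
$$

The Bohr–Sommerfeld rule on the whole $z$ axis gave them

$$
\frac{2c_\alpha}{\pi}M^{4/\alpha}=n+\frac12,\qquad c_\alpha=\frac{\Gamma(1+1/\alpha)^2}{\Gamma(1+2/\alpha)}. \tag{2}
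$$

From the level spacing they obtained the entropy $S_{\rm BH}^{1+\Delta/2}$, with a correction of order $S_{\rm BH}^{-\Delta/2}$. Here $S_{\rm BH}=4\pi M^2$ and $\Delta=2/\alpha-1$. This is the form suggested by Tsallis and Cirto [8] and by Barrow [9], and it has since been used in cosmology [10, 11]. A variant of (1) with a quadratic potential has also been studied, again with the whole-line rule [10, 12].

The turning points of (1) lie at $x=M\pm M^{2/\alpha}$. For $\alpha<2$ and large $M$, almost half of the orbit behind (2) therefore has $x<0$. The DeWitt condition $\psi|_{x=0}=0$ [13], which Ref. [7] imposes in the standard case, must change the spectrum at leading order.

A wall cannot be handled by local matching when the kinetic term is nonlocal [14]. Kwaśnicki solved the free half-line problem and found the phase shift $(2-\alpha)\pi/8$ [15]. The eigenvalues on an interval were then obtained from approximate eigenfunctions and a heat trace bound [16, 17], and were recently refined by Zhang [18]. These works have no potential. Equation (1) has a non-smooth potential, and its wall moves with the eigenvalue and merges with a turning point as $\alpha\to2$.

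In this paper we determine the large masses of (1) on $x\ge0$, with an error bound that is uniform in $\alpha$. The result is Eq. (22) below. We borrow Kwaśnicki's eigenfunction and the strategy of [16, 17], together with Langer's comparison method [19] and Maslov's gluing of representations [20].

Section 2 formulates the boundary problem. Section 3 constructs semiclassical states, and Section 4 derives the mass spectrum. Section 5 computes the temperature and entropy, and Section 6 discusses the results. We set $\hbar=c=k_B=M_P=1$ and write $\beta=2-\alpha$. Constants in $O$, $\lesssim$ and $\asymp$ are independent of $\alpha$, unless we write $O_\alpha$.

## 2 Canonical quantization of the fractional black hole

For $a\ge0$, let $H_a$ be the self-adjoint operator defined by the form

$$
\||p|^{\alpha/2}\psi\|^2+\||z|^{\alpha/2}\psi\|^2
$$

on functions that vanish for $z\le-a$. The space $C_c^\infty(-a,\infty)$ is a form core. In path integral terms, we discard every Lévy path that leaves the half-line. Functions of finite energy are continuous because $\alpha>1$, so they obey the DeWitt condition.

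The spectrum of $H_a$ is discrete. We write its eigenvalues, with multiplicity, as $\lambda_j(a)=R_j(a)^\alpha$, $j=0,1,\dots$ By the min–max principle they are nonincreasing in $a$, and they are bounded below by the positive whole-line ground state energy. A dilation shows that they are continuous for $a>0$. Hence

$$
\lambda_n(M)=M^2 \tag{3}
$$

has exactly one positive root $M_n$ for each $n$. These roots are the mass spectrum.

We first treat the energy $R^\alpha$ and the wall position $a$ as independent. Put $k(y)=(1-|y|^\alpha)^{1/\alpha}$, so that $c_\alpha=\int_0^1k$. With $b=\min(a/R,1)$, define

$$
N(R,a)=\frac{R^2}{\pi}\Big(c_\alpha+\int_0^bk\Big),\qquad X=R^2\int_b^1k. \tag{4}
$$

Thus $2\pi N$ is the accessible phase space area, and $2X$ is the area removed by the wall.

Let $\nu=\alpha/(2\alpha+2)$, and let $\Theta$ be the continuous phase in

$$
H^{(1)}_\nu(X)=|H^{(1)}_\nu(X)|\,e^{i(\Theta(X)-\nu\pi/2-\pi/4)},\qquad \Theta(0)=\frac{\nu\pi}{2}-\frac\pi4 .
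$$

We use the following standard facts ([21], §13.74; [22], §10.18):

- $\Theta'(X)=2/(\pi X|H_\nu^{(1)}(X)|^2)\ge1$.
- $\Theta'(X)\asymp X^{-1/(\alpha+1)}$ for $X\le1$.
- The $j$th derivative of $\Theta(X)-X$ is $O(X^{-1-j})$ for $X\ge1$ and each fixed $j\ge0$.

Our quantization function is

$$
\Phi(R,a)=N+\frac{X-\Theta(X)}{\pi}-\gamma=\frac{2c_\alpha R^2-\Theta(X)}{\pi}-\gamma,\qquad \gamma=\frac12+\frac\alpha8. \tag{5}
$$

We call $(R,a)$ *admissible* if $R$ exceeds a sufficiently large absolute constant and $0\le a\le(1-\beta/2)R$. In this region

$$
\partial_R\Phi\asymp R,\qquad 0\le\partial_a\Phi\lesssim R. \tag{6}
$$

To see this, note that $|\partial_aX|=Rk(b)$ and $\partial_RX=R\int_b^1k^{1-\alpha}\le2c_\alpha R$. Both are $\asymp R(X/R^2)^{1/(\alpha+1)}$, so their products with $\Theta'-1$ are $O(R^{1/3})$.

## 3 Semiclassical states near the boundary

Set $h=R^{-2}$, $w=Rz$, $y=hw$ and $D=-i\,d/dw$. Then

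$$
P:=R^{-\alpha}H_a-1=|D|^\alpha+|y|^\alpha-1.
$$

The wall is at $w_0=-b/h$, and $r=w-w_0$ is the distance from it. Norms refer to $L^2(dw)$. We also use the weaker norm

$$
\|f\|_*=\sup\{|\langle\varphi,f\rangle|:\ \varphi\in C_c^\infty(w_0,\infty),\ \langle\varphi,(P+2)\varphi\rangle\le1\}.
$$

We first need the action of the Riesz derivative on a truncated wave.

**Lemma 1.** Let $K>0$ and $A$ be real $C^4$ functions on $[w_0,w_1]$, with $A=0$ near $w_1$. Put $\phi'=K$ and $A_*=K^{-(\alpha-1)/2}$. Suppose that $|A|\lesssim A_*$ and that, for some functions with $\eta^2\lesssim\sigma\lesssim\eta\lesssim1$,

$$
\frac{|K'|}{K}+\frac{|A'|}{A_*}\lesssim\eta K,\qquad \frac{|K^{(j)}|}{K}+\frac{|A^{(j)}|}{A_*}\lesssim\sigma K^j\quad(j=2,3,4). \tag{7}
$$

Extend $f=Ae^{i\phi}$ by zero. Then, for $w>w_0$,

$$
|D|^\alpha f=e^{i\phi}\Big[K^\alpha A-\frac{i\alpha}{A_*}\Big(\frac{A}{A_*}\Big)'-\frac\alpha2K^{-\beta}A''\Big]+\mathcal E+\mathcal B. \tag{8}
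$$

The boundary term $\mathcal B$ is given by (11) below, and

$$
\|\mathcal E\|\lesssim\beta\sum_j\|\sigma K^\alpha A_*\|_{L^2(E_j)},\qquad E_j=\{2^{-j-1}<K\le2^{-j}\}.
$$

If $A$ also vanishes near $w_0$, then $\mathcal B=0$ and (8) holds on the whole line.

*Proof.* For $\alpha=2$ this is differentiation, with $\mathcal E=\mathcal B=0$. For $\alpha<2$ we use

$$
|D|^\alpha=C_\alpha\int_0^\infty s^{\alpha-1}(1-s^2\mathcal R_s)\,ds,\qquad \mathcal R_s=(D^2+s^2)^{-1}, \tag{9}
$$

where $C_\alpha=\frac2\pi\sin\frac{\pi\alpha}2\le\beta$. Put $g=(K^2+s^2)^{-1}$ and $LB=2KB'+K'B$. Define

$$
v_s=(B_0+B_1+B_2)e^{i\phi},\qquad B_0=gA,\quad B_1=igLB_0,\quad B_2=g^2A''.
$$

Direct differentiation gives $(D^2+s^2)v_s=(A+\rho_s)e^{i\phi}$, with

$$
\rho_s=-2g'A'-g''A-iL(B_1+B_2)-(B_1+B_2)''.
$$

By (7), $|g'|\lesssim\eta K^3g^2$ and $|g^{(j)}|\lesssim\sigma K^{2+j}g^2$ for $j=2,3$. Therefore

$$
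|B_1|\lesssim\eta K^2g^2A_*,\qquad |B_1^{(j)}|,\ |B_2^{(l)}|\ \lesssim\ \sigma K^{2+j}g^2A_*,\ \sigma K^{2+l}g^2A_* \tag{10}
$$

respectively, for $j=1,2$ and $l=0,1,2$. It follows that $|\rho_s|\lesssim\sigma K^4g^2A_*$.

Truncating $v_s$ at $w_0$ produces a $\delta$ and a $\delta'$ source. Since $\mathcal R_s$ has the kernel $e^{-s|w-w'|}/2s$, we get for $r>0$

$$
\mathcal R_sf=v_s+\frac{(v_s'-sv_s)(w_0)}{2s}e^{-sr}-\mathcal R_s(\rho_se^{i\phi}1_{r>0}).
$$

Insert this in (9). The first term gives the bracket in (8), because

$$
C_\alpha\int_0^\infty s^{\alpha-1}K^2g\,ds=K^\alpha,\qquad C_\alpha\int_0^\infty s^{\alpha+1}g^2\,ds=\frac\alpha2K^{-\beta},
$$

and $gLB_0=2Kg^2A'+(Kg^2)'A$. The second term gives

$$
\mathcal B=-\frac{C_\alpha}{2}\int_0^\infty s^\alpha(v_s'-sv_s)(w_0)\,e^{-sr}\,ds. \tag{11}
$$

The third gives $\mathcal E$. As $\|s^2\mathcal R_s\|\le1$, we have $\|\mathcal E\|\le\beta\int s^{\alpha-1}\|\rho_s\|ds$. Splitting $\rho_s$ over the sets $E_j$ and using $\int s^{\alpha-1}K^4g^2ds\lesssim K^\alpha$ finishes the proof. ∎

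To cancel $\mathcal B$ we use Kwaśnicki's eigenfunction ([15], Example 6.1; [17], Section 3). With $\theta=\beta\pi/8$, there is a continuous function $F$, vanishing for $r\le0$, such that for $r>0$

$$
|D|^\alpha F=F,\qquad F(r)=\sin(r+\theta)-G(r),\qquad 0\le G(r)\lesssim\beta(1+r)^{-1-\alpha}. \tag{12}
$$

The explicit formula for $G$ shows that $G'$ is $O(r^{\alpha/2-1})$ at zero and $O(r^{-2-\alpha})$ at infinity. Hence $G'\in L^2(0,\infty)$. For $\alpha=2$, $G=0$.

**Lemma 2.** There is an absolute constant $C_1$ with the following property. If $(R,a)$ is admissible and $\Phi(R,a)=n$ is an integer, then $|R_j(a)-R|\le\ell(R):=C_1R^{-2}$ for some $j$.

*Proof.* We construct $\psi$ with $\|P\psi\|_*\lesssim h$ and $\|\psi\|\gtrsim h^{-1/2}$.

*Step 1: the local wave number.* In the definition of $k$, replace $|y|^\alpha$ by $h^\alpha(w^2+\chi_0(w))^{\alpha/2}$. Here $\chi_0\ge0$ is a fixed smooth even function, supported in $[-1,1]$ and positive at zero. This changes $k$ and its integrals over $w$ by $O(h^\alpha)$, and it changes $k$ only for $|w|\le1$. The operator $P$ is left as it is. Away from $y=\pm1$,

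$$
|d^jk/dw^j|\lesssim h(1+|w|)^{1-j},\qquad 1\le j\le4. \tag{13}
$$

On $-b\le y\le2/3$ define

$$
\zeta(w)=\int_{-1/h}^wk\,dw,\qquad \phi=\Theta(\zeta(w))-\Theta(\zeta(w_0))+\theta,\qquad K=\phi'=\Theta'(\zeta)k,
$$

$$
\delta=1+y+h^{\alpha/(\alpha+1)},\qquad \eta=h\delta^{-1-1/\alpha}\asymp(1+\zeta)^{-1}.
$$

The properties of $\Theta$ give $K\asymp\delta^{1/\alpha}$ and $0\le1-k/K\lesssim\eta^2$. Admissibility gives $\beta\le2\delta$, and hence $\delta^\beta\asymp1$. Consequently

$$
K\asymp\delta^{1/2},\quad K^\alpha\asymp\delta,\quad A_*\asymp\delta^{-1/4},\quad \eta\asymp h\delta^{-3/2},\quad \delta\gtrsim\max(\beta,h^{2/3}). \tag{14}
$$

Fix a smooth cutoff $\chi(y)$, equal to $1$ for $y\le1/3$ and to $0$ for $y\ge2/3$. Take $A=\chi A_*$. For $y>-1/2$, condition (7) follows from (13), with $\sigma=h/(1+|w|)$.

For $y\le-1/2$, introduce $\tau$ by $\zeta=\tau^{1+1/\alpha}/(1+1/\alpha)$. Then $h^{\alpha/(\alpha+1)}\tau$ is a smooth function of $y\in[-1,-1/2]$, with positive derivative and a zero at $-1$. The function $V=\sqrt\tau H^{(1)}_\nu(\zeta)$ has no zeros for $\tau\ge0$. It satisfies

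$$
V_{\tau\tau}+\tau^{2/\alpha}V=0,\qquad K={\rm const}\cdot\tau'|V|^{-2}.
$$

For $\tau\le1$, this equation bounds the first three derivatives of $V$ by a constant and the fourth by $C(1+\beta/\tau)$. The latter is bounded because $\tau\gtrsim1+y\ge\beta/2$. For $\tau\ge1$ we use the asymptotics of $\Theta$. In both cases $|K^{(j)}|\lesssim K(h/\delta)^j$ for $j\le4$. This gives (7) with $\sigma=\eta^2$.

In the same region, $K^{-1/2}e^{i\phi}$ is proportional to $(\tau')^{-1/2}V$. The Schwarzian derivative of $\tau(w)$ is $O(h^2)$, so Liouville's transformation gives

$$
K^2-K^{1/2}(K^{-1/2})''=k^2+O(h^2). \tag{15}
$$

*Step 2: the interior.* Apply Lemma 1 and add the potential $|y|^\alpha-1$. For $y>-1/2$, the real terms in the bracket sum to $O(\sigma)$, and $\|\sigma\|\lesssim h$ there.

For $y\le-1/2$, the exponent of $A_*$ differs from $-1/2$ by $\beta/2$. By (15), the real terms sum to

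$$
A_*\big[K^{-\beta}k^2-k^\alpha+O(\beta\sigma K^\alpha)+O(h^2)\big].
$$

With $\varrho=k/K\le1$,

$$
|K^{-\beta}k^2-k^\alpha|=K^\alpha\varrho^\alpha(1-\varrho^\beta)\le\beta K^\alpha(1-\varrho)\lesssim\beta\sigma K^\alpha .
$$

The $O(h^2)$ term has norm $O(h^{3/2})$. On a dyadic block $\delta\asymp\delta_j$, of length $O(\delta_j/h)$, (14) gives

$$
\beta\|\sigma K^\alpha A_*\|\lesssim\beta h^{3/2}\delta_j^{-7/4}\lesssim h^{3/2}\delta_j^{-3/4}.
$$

These bounds sum to $O(h)$, since $\delta_j\gtrsim h^{2/3}$. They control $\mathcal E$ as well. Taking imaginary parts in (8),

$$
P(1_{r>0}A\sin\phi)=-\alpha h\chi'(y)A_*^{-1}\cos\phi+{\rm Im}\,\mathcal B+\mathcal O(h). \tag{16}
$$

Here and below, $\mathcal O(h)$ denotes a term with $\|\cdot\|_*\lesssim h$.

*Step 3: the wall.* Let $K_0,A_0,\eta_0,\delta_0$ be the values at $w_0$, and put $\mathcal G=1_{r>0}A_0G(K_0r)$. For constant $K$ and $A$, the computation in Lemma 1 is exact, with $\rho_s=0$. Let $\mathcal B_0$ be the boundary term that it gives for $1_{r>0}A_0\sin(K_0r+\theta)$. Then (12) implies $(|D|^\alpha-K_0^\alpha)\mathcal G=\mathcal B_0$, so

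$$
P\mathcal G=\mathcal B_0+(K_0^\alpha-1+|y|^\alpha)\mathcal G .
$$

We have $|K_0^\alpha-1+|y|^\alpha|\lesssim\eta_0K_0^\alpha+hr+(hr)^\alpha\lesssim(h/K_0)(1+K_0r)^\alpha$. By (12) and (14), the last term of $P\mathcal G$ has norm $\lesssim\beta hA_0K_0^{-3/2}\asymp\beta h/\delta_0\lesssim h$.

Next, ${\rm Im}\,\mathcal B-\mathcal B_0=-\frac{C_\alpha}2\int s^\alpha q_se^{-sr}ds$, where

$$
q_s={\rm Im}\big\{e^{i\theta}[B_0'+(\partial_w+iK-s)(B_1+B_2)]\big\}_{w=w_0}.
$$

Since $B_0'$ is real and $\sin\theta\lesssim\beta$, (10) gives

$$
|q_s|\lesssim\eta_0A_0\big[\beta K_0g+K_0^2(K_0+s)g^2\big].
$$

Extending $e^{-sr}$ to an odd function and applying Plancherel's theorem gives $\|e^{-sr}\|_*\lesssim s^{-1/2}(1+s)^{-\alpha/2}$. We also have $s^{\alpha-1/2}(1+s)^{-\alpha/2}\le\min(s^{1/2},s^{\alpha-1/2})$. Therefore

$$
\|{\rm Im}\,\mathcal B-\mathcal B_0\|_*\lesssim\beta\eta_0A_0\big(\beta K_0^{1/2}+K_0^{\alpha-1/2}\big)\asymp h\big(\beta^2\delta_0^{-3/2}+\beta\delta_0^{-1}\big)\lesssim h .
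$$

Put $I(y)=\int_y^1k\,dy$. On the support of $\chi'$, the condition $\Phi=n$ gives $\phi=\pi(n+3/4)-I/h+O(h)$. Hence $\psi_1=1_{r>0}A\sin\phi-\mathcal G$ satisfies

$$
P\psi_1=-(-1)^n\alpha h\chi'k^{(\alpha-1)/2}\sin(I/h-\pi/4)+\mathcal O(h). \tag{17}
$$

This function is continuous at the wall, lies in $H^1(\mathbb R)$, and belongs to the form domain.

*Step 4: the outer turning point.* On the whole line, $P$ commutes with the unitary map

$$
\mathcal Ff(w)=\Big(\frac h{2\pi}\Big)^{1/2}\int e^{ihww'}f(w')\,dw'.
$$

Let $\tilde\chi=1-\chi(k)$, extended by zero to $|y|\ge1$, and put

$$
f=\tilde\chi\,k^{-(\alpha-1)/2}e^{-i\int_0^wk\,dw},\qquad u=\mathcal Ff .
$$

On the support of $f$ we have $k\ge1/3$. The complex conjugate of Lemma 1, with $K=k$, and (13) give

$$
Pf=i\alpha k^{(\alpha-1)/2}\,\frac{d\tilde\chi}{dw}\,e^{-i\int_0^wk\,dw}+\text{(a term of norm }O(h)).
$$

Apply $\mathcal F$ and write $\xi=hw'$. On the support of $d\tilde\chi/dw$, the phase $y\xi-\int_0^\xi k\,d\xi$ is smooth and nondegenerate. It is stationary at $\xi=\pm k(y)$, where its value is $\mp I(y)$ and its second derivative is $\pm(k(y)/y)^{\alpha-1}$. The smoothing of $k$ only affects the remainder. The stationary phase formula yields

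$$
Pu=2\alpha h\chi'(y)k^{(\alpha-1)/2}\sin(I/h-\pi/4)+\mathcal O(h). \tag{18}
$$

For $y\le1/6$ there is no stationary point on the support of $f$, since $k(\xi)-y\gtrsim1+|y|$. On that support $\int|d^2k/d\xi^2|\,d\xi\lesssim1$, by concavity for $|\xi|>h$ and by (13) for $|\xi|\le h$. Two integrations by parts give

$$
|u|+|u'|\lesssim h^{3/2}(1+|y|)^{-2},\qquad y\le1/6 .
$$

For $v=\chi(4y)u$ it follows that $\|Pv\|_*\lesssim\|v'\|+\|(1+|y|)v\|\lesssim h$.

*Step 5: conclusion.* The function $\psi=\psi_1+\frac12(-1)^n(u-v)$ belongs to the form domain. The leading terms of (17) and (18) cancel, so $\|P\psi\|_*\lesssim h$. The interval $0\le y\le1/12$ alone gives $\|\psi\|\gtrsim h^{-1/2}$, because $\|\mathcal G\|\lesssim1$.

Let $\mu_j=\lambda_j(a)/R^\alpha-1$, and let $\hat\psi_j$ be the expansion coefficients of $\psi$ in eigenfunctions. Then

$$
\sum_j\frac{\mu_j^2}{\mu_j+2}|\hat\psi_j|^2=\|P\psi\|_*^2\lesssim h^3\|\psi\|^2 .
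$$

Hence some $|\mu_j|\lesssim h^{3/2}=R^{-3}$, which proves the lemma. ∎

## 4 Mass spectrum of the fractional black hole

Lemma 2 produces eigenvalues. We must still show that none is missed and that $j=n$.

Let $p_t(z)$ be the kernel of $e^{-t|p|^\alpha}$, and put $Z(t)=p_t(0)\int_{-a}^\infty e^{-t|z|^\alpha}dz$. We claim that

$$
{\rm Tr}\,e^{-tH_a}\le Z(t),\qquad\text{and}\qquad {\rm Tr}\,e^{-tH_0}\ge Z(t)-\tfrac12\quad\text{for }a=0. \tag{19}
$$

Let $Y_s$ be the symmetric $\alpha$-stable bridge from $0$ to $0$ in time $t$. The Feynman–Kac formula reads

$$
{\rm Tr}\,e^{-tH_a}=p_t(0)\,\mathbb E\int dz\;1_{\{z+\inf Y>-a\}}\,e^{-\int_0^t|z+Y_s|^\alpha ds}.
$$

Jensen's inequality in $s$ gives the first bound in (19). For $a=0$, shift $z$ by $\inf Y$ and use the monotonicity of the potential on $z>0$. The trace is then at least $Z-p_t(0)\mathbb E(\sup Y-\inf Y)$.

Stop a stable process started at $z>0$ when it first leaves the positive axis. At that moment it is at least as close to $-z$ as to $z$. Since $p_t$ is even and decreasing in $|z|$, the strong Markov property gives $p_t(0)\,\mathbb P(\inf Y\le-z)\le p_t(2z)$. Integrating over $z>0$ gives $p_t(0)\mathbb E(-\inf Y)\le1/4$. The same bound holds for $\sup Y$ by symmetry, which proves (19).

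**Lemma 3.** If $R$ exceeds a further absolute constant, the window in Lemma 2 contains exactly one eigenvalue, and its index is $j=n$.

*Proof.* Fix $a$, and consider the admissible roots $R$ of $\Phi(R,a)=n$. By (6), their windows are disjoint. Choose any index $j(n)$ from each window, so that $j(n)$ is strictly increasing. By (5),

$$
N(R_{j(n)}(a),a)=n+\gamma+o(1).
$$

Choose $n_0$ beyond which the error is at most $1/16$.

Let $f_t(v)=e^{-tR^\alpha}$, where $R$ solves $N(R,a)=v$. This function decreases from $1$ to $0$, and $Z=\int_0^\infty f_t\,dv$. Let $Q(t)$ be the contribution to the trace of the indices not of the form $j(n)$ with $n\ge n_0$.

*Upper bound on the index.* Comparing the sum over $n\ge n_0$ with an integral and using (19),

$$
Q(t)\le n_0+\gamma+\tfrac1{16}<n_0+1 .
$$

Letting $t\to0$ shows that at most $n_0$ indices are left over. Thus $j(n_0)\le n_0$. Since $n_0$ can be taken arbitrarily large and $j$ is strictly increasing,

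$$
j(n)\le n\quad\text{for every admissible root.} \tag{20}
$$

*The case $a=0$.* Here $n_0$ can be an absolute constant. Since $\gamma>5/8$, the opposite comparison and (19) give

$$
Q(t)\ge\big(n_0-\tfrac7{16}\big)f_t(n_0)-\tfrac12 .
$$

For a sufficiently small absolute $t$, this exceeds $n_0-1+1/32$. So exactly $n_0$ indices are left over, and each satisfies $e^{-t\lambda_j}\ge1/32$. These eigenvalues are bounded by an absolute constant. Hence $j(n)=n$ for all $n$ beyond an absolute threshold.

*General $a$.* Let $\Phi(R,a)=n$. Put $R'=R-3\ell(R)$ and $a_1=\max(0,a-3\ell(R))$. The pair $(R',a_1)$ is admissible, and (6) gives $n-1<\Phi(R',a_1)<n$. There are two cases.

1. Suppose $\Phi(R',0)\ge n-1$. The result for $a=0$ gives $R_{n-1}(0)\le R'+\ell(R')$.
2. Otherwise, $\Phi(R',a')=n-1$ for some $a'\in(0,a_1)$. If the lemma holds at $(R',a')$, then $R_{n-1}(a')\le R'+\ell(R')$.

In either case, monotonicity in $a$ gives

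$$
R_{n-1}(a)\le R'+\ell(R')<R-\ell(R). \tag{21}
$$

Thus $j(n)\ge n$, and (20) gives equality.

In case 2 we repeat the construction at $(R',a')$. There are at most $n\lesssim R^2$ repetitions, and together they lower the first argument by $O(1)$. For large $R$ the chain therefore stays above $R/2$. It must end in case 1, because $\Phi(\cdot,0)>0$ there. Induction back along the chain gives $j(n)=n$. The choice of $j(n)$ was arbitrary, so the window contains only one eigenvalue. ∎

We now return to the BH, for which $R=M^{2/\alpha}$, $a=M$ and $b=M^{-\Delta}$. Write $N(M)$, $X(M)$ and $\Phi(M)$ for the functions (4) and (5) at these values.

**Theorem.** There are constants $C$ and $n_*$, independent of $\alpha$, such that for all $1<\alpha\le2$ and $n\ge n_*$ the mass level $M_n$ is nondegenerate and

$$
\boxed{\;N(M_n)+\frac{X(M_n)-\Theta(X(M_n))}{\pi}=n+\frac12+\frac\alpha8+\varepsilon_n,\qquad|\varepsilon_n|\le\frac C{\sqrt n}\;} \tag{22}
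$$

*Proof.* For $M\ge e^2$ we have $1-b\ge1-e^{-\beta}\ge\beta/2$, so large masses are admissible. By (5) and (6), $\Phi\asymp R^2$ and $\Phi'(M)\asymp R^2/M$.

Let $\Phi(m)=n$. Lemma 3 gives $\lambda_n(m)^{1/2}=m(1+O(R^{-3}))$. Since $\lambda_n$ is nonincreasing, the root $M_n$ of (3) lies between $m$ and $\lambda_n(m)^{1/2}$. Hence $\Phi(M_n)-n=O(R^{-1})=O(n^{-1/2})$. In particular, consecutive masses are distinct, which gives nondegeneracy. ∎

For fixed $\alpha<2$, $X$ grows in proportion to $n$, and the Bessel term in (22) is negligible. Expanding (4) gives

$$
\frac1\pi\Big(c_\alpha M_n^{4/\alpha}+M_n^{1+2/\alpha}-\frac{M_n^{\alpha-1+2/\alpha}}{\alpha(\alpha+1)}+\cdots\Big)=n+\frac12+\frac\alpha8+O_\alpha(n^{-1/2}). \tag{23}
$$

The leading coefficient is half of that in (2). Thus the ratio of $M_n$ to the value predicted by (2) tends to $2^{\alpha/4}$.

For $\alpha=2$ we have $X=0$ and $\Theta(0)=-\pi/12$, so

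$$
M_n^2=2n+\tfrac43+O(n^{-1/2}).
$$

This has the form found by Louko and Mäkelä [5]. The constant differs from that in (2) because the wall sits at the turning point.

Equation (22) also covers every intermediate case. The constant phase changes when $X\asymp1$, that is, when $\Delta\ln M\asymp M^{-4/3}$. The leading coefficient changes when $\Delta\ln M\asymp1$.

## 5 Thermodynamic implications of the mass spectrum

The frequency emitted in the transition $n\to n-1$ is $\omega_n=M_n-M_{n-1}$. Differentiating (4) gives

$$
N'(M)=\frac{4c_\alpha}{\pi\alpha}M^{4/\alpha-1}\,\Omega(M^{-\Delta}),\qquad 
\Omega(b)=1+\frac1{c_\alpha}\Big(\int_0^bk-\frac\beta4\,b\,k(b)\Big). \tag{24}
$$

The function $\Omega$ increases from $\Omega(0)=1$ to $\Omega(1)=2$. The whole-line rule (2) amounts to setting $\Omega=2$ everywhere. For admissible $b$ we have $k^\alpha\ge\beta/2$, and so

$$
0\le\Omega'=\frac1{c_\alpha}\Big[\Big(1-\frac\beta4\Big)k+\frac\beta4b^\alpha k^{1-\alpha}\Big]\le3 .
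$$

Admissibility also gives $0\le X'(M)\lesssim X/M$. Since $X(\Theta'-1)\lesssim1$, it follows that $\Phi'=N'(1+O(1/n))$. Moreover, $N'$ changes by a relative amount $O(1/n)$ over one level spacing. Subtracting consecutive cases of (22), we obtain

$$
\omega_n=\frac{1+\varepsilon_n-\varepsilon_{n-1}+O(1/n)}{N'(M_n)}. \tag{25}
$$

To pass to a temperature, we adopt the radiation model of [7], which builds on [3]. The width of a level is a fixed fraction of $\omega_n$, so the emitted power is proportional to $\omega_n^2$. This power is equated to the Stefan–Boltzmann flux through the area $16\pi M_n^2$. Thus

$$
T_n=\Lambda(\omega_n/M_n)^{1/2}.
$$

As in [7], we fix $\Lambda$ so that the spectrum (2) gives the leading entropy $S_{\rm BH}^{1+\Delta/2}$. Then (24) and (25) yield $T_n=\bar T(M_n)(1+O(n^{-1/2}))$, where

$$
\frac1{\bar T(M)}=(2+\Delta)(4\pi)^{1+\Delta/2}M^{1+\Delta}\sqrt{\frac{\Omega(M^{-\Delta})}2}. \tag{26}
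$$

The heat capacity is negative for every $\alpha$, since

$$
-\frac{d\ln\bar T}{d\ln M}=1+\Delta-\frac{\Delta\, b\,\Omega'}{2\Omega}\ge1-\frac\Delta2>0 .
$$

The first law assigns the entropy change $\omega_j/T_j$ to each transition. Define $S(M_n)$ as the sum of these changes from a fixed large starting level, and let $\bar S=\int dM/\bar T$ start at the same level. Put

$$
s_j=\Lambda^{-1}\big(M_j/N'(M_j)\big)^{1/2}\asymp M_j^{-\Delta}.
$$

From (25) and $\varepsilon_j^2=O(1/j)$,

$$
\frac{\omega_j}{T_j}-\int_{M_{j-1}}^{M_j}\frac{dM}{\bar T}=-\frac{s_j}2(\varepsilon_j-\varepsilon_{j-1})+O(s_j/j).
$$

We have $s_{j+1}-s_j=O(s_j/j)$ and $M_j\asymp j^{\alpha/4}$. Summation by parts therefore gives $S=\bar S+O(\ln M)$, uniformly in $\alpha$. For fixed $\alpha<2$, the series of differences converges and its tail is $O_\alpha(M^{-\Delta})$. Hence

$$
S(M_n)=(2+\Delta)(4\pi)^{1+\Delta/2}\int^{M_n}M^{1+\Delta}\sqrt{\frac{\Omega(M^{-\Delta})}2}\,dM+{\rm const}+O_\alpha(M_n^{-\Delta}). \tag{27}
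$$

This formula determines every term of the entropy that grows with the mass. The remainder has the order of the correction retained in [7]. That order is sensitive to conventions, such as whether the emitting area is taken before or after the transition.

Finally, $\sqrt{\Omega(b)}=1+(2+\alpha)b/(8c_\alpha)+O(b^2)$. For fixed $\alpha<2$, (27) therefore becomes

$$
\boxed{\;S=\frac1{\sqrt2}\,S_{\rm BH}^{1+\Delta/2}+\frac{(4\pi)^{\Delta/2}(2+\alpha)^2}{16\sqrt2\,\alpha\,c_\alpha}\,S_{\rm BH}+O_\alpha\big(S_{\rm BH}^{1-\Delta/2}\big)\;} \tag{28}
$$

The Barrow exponent $\Delta$, or equivalently the Tsallis–Cirto exponent $1+\Delta/2$, survives. The first correction is an ordinary area law for every $1<\alpha<2$. The later terms of (27) are powers $M^{2+\Delta-(i+j\alpha)\Delta}$ with integers $i\ge1$ and $j\ge0$. A logarithm replaces any such term whose exponent is zero.

## 6 Discussion and Outlook

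We have determined the large masses of the fractional WDW equation (1) on the physical range of the throat radius. The error is a vanishing fraction of one level spacing, uniformly in the Lévy parameter. At fixed $\alpha<2$ and large mass, the boundary doubles the emitted frequency and multiplies the temperature by $\sqrt2$, relative to [7].

A constant factor could be absorbed into the level width. The function $\Omega(M^{-\Delta})$ cannot, because it depends on the mass. For ten solar masses, $\ln M\simeq90$, so $\Omega$ passes between its two limits around $\Delta\simeq0.01$. For such small $\Delta$ one should use (26), whose error is uniform, rather than the expansion (28).

The spectral theorem follows from (1) and the exterior form of the DeWitt condition alone. We have not computed its constants $C$ and $n_*$. The temperature and entropy depend in addition on the radiation model of [7], which we have assumed. Other prescriptions can be applied directly to (22). For example, the adiabatic invariant $\int dM/\omega$ used in [10, 12] counts levels, and would give an entropy proportional to $N(M)$ up to a bounded term.

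Two extensions remain. Other nonlocal boundary conditions may change the phase $\alpha/8$, and we have not analyzed them. In the quadratic variant of [10], the wall lies exactly at a turning point for every $\alpha$. That case falls outside our admissible region and calls for a different boundary layer.
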